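\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title{Exact inversion of generalized polarization tensors\\ in every dimension}
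\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a homogeneous conductivity inclusion in $\RR^d$, $d\ge2$, from its generalized polarization tensors (GPTs). We prove that all geometric moments of the inclusion are obtained from the GPTs by an explicit recursion of linear systems. The inclusion may be any compact set with connected complement, and the contrast is arbitrary. The first step of the recursion is an exact formula for the volume. It also implies that each member of a dense class of smooth inclusions is determined by $d$ measurements among competitors of arbitrary shape. We prove the corresponding results for isotropic elasticity, where one measurement is enough.
\end{abstract}

\section{Introduction}

Calder\'on's problem asks for the conductivity of a body from electrical measurements made outside it \cite{Calderon}. A basic case is that of a homogeneous inclusion $\Om$ in a homogeneous background. If the contrast is infinitesimal, the measurements are linear in the indicator function $\chi_\Om$, and the problem is solved by Fourier inversion. At finite contrast the dependence on $\Om$ is nonlinear, and exact formulas are rare.

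The generalized polarization tensors (GPTs) give a convenient form of the data. They are the multipole coefficients of the fields scattered by $\Om$, and they determine the inclusion \cite{AK03,AK07}. Choi, Helsing, Kang and Lim \cite{CHKL} factorized the GPTs of a simply connected planar inclusion and deduced explicit formulas for its exterior conformal mapping at any finite contrast. Their argument rests on the Riemann mapping, the Faber polynomials and the Grunsky matrix. None of these is available in three dimensions. To our knowledge, no exact algebraic formula in terms of the GPTs has been known there, even for the volume.

The aim of this paper is an inversion formula that needs no complex analysis. Suppose that we knew which background field produces a prescribed polynomial field inside $\Om$. Applying the GPTs to that background would give the linearized data. The background depends on the unknown shape, but we show that it obeys a linear constraint which does not. Its scalar products with all solutions of the homogeneous constraint turn out to be moments of $\Om$ of lower order. These two facts identify it as an orthogonal projection, in a scalar product given by the GPTs themselves.

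Our main result, Theorem \ref{thm:main}, computes in this way every moment $\int_\Om x^\alpha\,dx$, and hence the Fourier transform of $\chi_\Om$. Thus the nonlinear inverse problem is reduced exactly to the linear one. The theorem holds in every dimension for every compact set with connected complement. There is no condition on the boundary, on the number of components, or on the size of the contrast. The first step of the recursion gives a decreasing sequence of upper bounds for the volume, which starts with a Hashin--Shtrikman bound and converges to the exact value (Corollary \ref{cor:vol}).

The same step yields a global uniqueness theorem with finitely many measurements. If the Newtonian potential of $\Om$ is a polynomial inside $\Om$, then $d$ polynomial background fields distinguish $\Om$ from every other inclusion with finitely many components (Theorem \ref{thm:finite}). The competitor need not be smooth, convex, or close to $\Om$. In dimensions $d\ge3$ such sets $\Om$ approximate every inclusion, and in the plane they approximate every Jordan domain. Finally, we extend the inversion formula to isotropic elasticity, where the uniqueness theorem requires a single measurement (Theorem \ref{thm:elastic}).

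Section 2 fixes the setting, and Section 3 reviews earlier work. The inversion formula is proved in Section 4, and the uniqueness theorem in Section 5. Section 6 treats elasticity. Section 7 contains exact examples, and Section 8 concludes the paper.

\section{Preliminary}

\subsection{Problem formulation}

Let $d\ge2$. We call $\Om\subset\RR^d$ \emph{admissible} if it is compact, $|\Om|>0$, and $\RR^d\setminus\Om$ is connected. Throughout, $\Om$ is admissible unless stated otherwise. It has conductivity $\sigma_c$ and its complement has conductivity $\sigma_m$, where $0<\sigma_c\ne\sigma_m<\infty$. We set
\[
k=\frac{\sigma_c}{\sigma_m},\qquad t=\frac1{k-1},\qquad s=\operatorname{sgn}t .
\]
Then $t>0$ or $t<-1$. The parameter $\lambda$ of \cite{CHKL} equals $t+\frac12$. For a harmonic polynomial $h$, let $u$ solve
\begin{equation}\label{eq:u}
\dv\big((1+(k-1)\chi_\Om)\nabla u\big)=0\ \text{ in }\RR^d,\qquad u-h\to0\ \text{ at infinity}.
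\end{equation}

\begin{definition}
For harmonic polynomials $h$ and $q$, the (contracted) GPTs are the numbers
\[
M(h,q)=(k-1)\int_\Om\nabla u\cdot\nabla q\,dx .
\]
\end{definition}

For a Lipschitz domain this is the usual quantity $\int_{\p\Om}q\,(\lambda I-\mathcal K^*_{\p\Om})^{-1}[\p_\nu h]\,d\sigma$; see \cite{AK07}.

Let $\Gamma$ be the fundamental solution, $\Delta\Gamma=\delta$. Let $\Rc$ be the orthogonal projection of $L^2(\RR^d;\RR^d)$ onto the gradient fields, so that $\Rc m=\nabla\dv(\Gamma*m)$ for compactly supported $m$. We extend fields on $\Om$ by zero and write $(\cdot,\cdot)$ for the scalar product of $L^2(\Om;\RR^d)$. On this space we define
\[
A=tI+\chi_\Om\Rc\chi_\Om .
\]
The operator $A$ is self-adjoint with spectrum in $[t,t+1]$. Hence $sA$ is positive definite.

With $m=(k-1)\chi_\Om\nabla u$, problem \eqref{eq:u} reads $u=h-\dv(\Gamma*m)$. On $\Om$ this gives $Am=\nabla h$. We obtain the factorization
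\begin{equation}\label{eq:fact}
M(h,q)=(A^{-1}\nabla h,\nabla q).
\end{equation}
Since $\Delta u=-\dv m$, the number $M(h,q)=\int m\cdot\nabla q$ is determined by $u$ outside any ball containing $\Om$. In particular, the GPTs are determined by the Dirichlet-to-Neumann map of such a ball.

We equip $L^2(\Om;\RR^d)$ with the equivalent scalar product and norm
\[
[a,b]=s\,(A^{-1}a,b),\qquad \|a\|_*^2=[a,a].
\]
A polynomial whose gradient vanishes on $\Om$ is constant, because $|\Om|>0$. Thus $sM$ is a scalar product on the harmonic polynomials modulo constants.

We write $U_\Om=\Gamma*\chi_\Om$ for the Newtonian potential. Our goal is to compute from $M$ the moments
\[
\mu(f)=\int_\Om f\,dx,\qquad f\text{ a polynomial}.
\]

\subsection{Harmonic polynomials}

Let $\HH$ be the space of real harmonic polynomials, and $\HH_l$ its homogeneous part of degree $l$. Let $\PP^l$ be the space of polynomials $f$ with $\Delta^lf=0$. Then $\PP^0=\{0\}$, $\PP^1=\HH$, and every polynomial lies in some $\PP^l$.

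For $l\ge1$, fix a basis $\bp_l=(p_1,\dots,p_{n_l})$ of $\HH_l$ with $p_i(\p)p_j=\delta_{ij}$. For $l=1$ we take $\bp_1=\bx=(x_1,\dots,x_d)$. Bold letters denote $n_l$-tuples, and bilinear forms act on tuples by summation; for instance, $M(\bh,\bq)=\sum_iM(h_i,q_i)$. We define
\[
\DD_l\bq=\sum_ip_i(\p)q_i,\qquad \Pi_l\bq=\sum_i\nabla p_i\cdot\nabla q_i,\qquad
V_l=\{\bq\in\HH^{n_l}:\DD_l\bq=0\}.
\]
For $l=1$ both operators are the divergence. Let $V_{l,N}$ consist of the elements of $V_l$ that have degree at most $N$ and vanish at the origin.

We use two standard facts. The complexification of $\HH_l$ is spanned by the powers $(\zeta\cdot x)^l$ with $\zeta\in\mathbb C^d$ and $\zeta\cdot\zeta=0$. Among homogeneous polynomials of degree $l$, the orthogonal complement of $\HH_l$ for the scalar product $p(\p)q$ consists of the multiples of $|x|^2$.

We also use Runge's theorem \cite{AG}: a function harmonic near a compact set with connected complement can be approximated on that set, together with its gradient, uniformly by harmonic polynomials.

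\section{Previous studies}

\subsection{Exact formulas in the plane}

For a simply connected planar inclusion that is insulating or perfectly conducting, the exterior conformal mapping was expressed through the GPTs in \cite{KLL,MR17,CKL}. The case of finite contrast was solved in \cite{CHKL}, for $C^{1,\alpha}$ domains and for star-shaped piecewise smooth domains without cusps. Munnier and Ramdani \cite{MR18} proposed to reduce the problem for several planar perfect conductors to a moment problem. They justified this for one inclusion, for two disks, and for small inclusions. For planar elasticity, Cho and Lim \cite{ChoLim} obtained asymptotic formulas for perturbations of a disk.

\subsection{Qualitative methods, bounds, and finitely many measurements}

In any dimension, uniqueness of the inclusion from the full data goes back to Isakov \cite{Isakov}. The probe, factorization and monotonicity methods \cite{Ikehata,Bruhl,HU} test whether a point or a set lies in the inclusion; see \cite{EGH} for elasticity. Harrach and Seo \cite{HS} showed that linearization preserves the outer support of the inclusion. These methods locate $\Om$, but they do not give an identity for the linearized data. Some structural hypothesis is needed in dimension three, since nonuniqueness has been announced for bounded measurable conductivities \cite{OpenAI}.

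The volume has been estimated from a few measurements in \cite{ARS,CV,KKM,KM13}. The Hashin--Shtrikman bounds for the polarization tensor are due to Lipton \cite{Lipton} and to Capdeboscq and Vogelius \cite{CV}. Kang and Milton \cite{KM08} showed that equality in the lower bound characterizes ellipsoids. Thaler and Milton \cite{TM} found the volume exactly in elasticity when the two shear moduli agree.

The proof of the Hashin--Shtrikman bound uses the identity $\tr\nabla^2U_\Om=1$ in $\Om$. Our Lemma \ref{lem:trace} is a higher-order version of it. Related trace identities on harmonic polynomials are used by Ando, Kang, Miyanishi and Putinar \cite{AKMP} to prove spectral inequalities for the Neumann--Poincar\'e operator.

Global uniqueness from finitely many measurements is classical when both inclusions are convex polyhedra or balls \cite{FI,BFS,KS}. Recent results treat finite-dimensional or piecewise polynomial classes with a random measurement \cite{ASS,Harrach}. In these works the competitor belongs to the same special class as the unknown.

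\section{Reconstruction of an inclusion in any dimension}

\subsection{A constraint that does not depend on the shape}

We begin with an algebraic lemma. It shows that $\Pi_l$ produces the polynomials of $\PP^l$ modulo those of $\PP^{l-1}$.

\begin{lemma}\label{lem:alg}
Let $l\ge1$.
\begin{itemize}
\item[\rm(a)] For $\bq\in\HH^{n_l}$ we have $\Delta^{l-1}\Pi_l\bq=2^{l-1}l!\,\DD_l\bq$. In particular, $\Pi_l(V_l)\subset\PP^{l-1}$.
\item[\rm(b)] The map $\DD_l:\HH^{n_l}\to\HH$ is onto. Consequently, $\PP^l=\Pi_l(\HH^{n_l})+\PP^{l-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let a dot denote the full contraction of tensors. For harmonic $p$ and $q$,
\[
\Delta(\nabla^jp\cdot\nabla^jq)=2\,\nabla^{j+1}p\cdot\nabla^{j+1}q .
\]
If $p\in\HH_l$, then $\nabla^lp\cdot\nabla^lq=l!\,p(\p)q$. This proves (a).

For (b), we may complexify. Let $\zeta\ne0$ and $\zeta\cdot\zeta=0$. The harmonic polynomial $(\bar\zeta\cdot x)^l$ does not vanish at $x=\zeta$, so $p_i(\zeta)\neq0$ for some $i$. Since
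\[
p_i(\p)(\zeta\cdot x)^{j+l}=\frac{(j+l)!}{j!}\,p_i(\zeta)\,(\zeta\cdot x)^j,
\]
the range of $\DD_l$ contains every $(\zeta\cdot x)^j$, and these span $\HH$. Finally, if $f\in\PP^l$, then $\Delta^{l-1}f$ is harmonic. By (a) we can choose $\bq$ with $\Delta^{l-1}(f-\Pi_l\bq)=0$.
\end{proof}

For $y\in\RR^d$, let $\bg_y$ be the tuple of dipole potentials
\[
g_{y,i}(x)=\nabla p_i(y)\cdot\nabla\Gamma(x-y).
\]

\begin{lemma}\label{lem:trace}
We have $\DD_l\bg_y=0$ in $\RR^d\setminus\{y\}$.
\end{lemma}

\begin{proof}
Put $Z(\xi,y)=\sum_ip_i(\xi)p_i(y)$. Since $p_i(\p_\xi)(\xi\cdot y)^l=l!\,p_i(y)$, the polynomial $Z(\cdot,y)$ is the orthogonal projection of $(\xi\cdot y)^l/l!$ onto $\HH_l$. Hence $Z=(\xi\cdot y)^l/l!+|\xi|^2r(\xi,y)$ for a polynomial $r$, and
\begin{equation}\label{eq:symbol}
\xi\cdot\nabla_yZ=|\xi|^2\Big(\frac{(\xi\cdot y)^{l-1}}{(l-1)!}+\xi\cdot\nabla_yr\Big).
\end{equation}
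Now $\DD_l\bg_y$ is obtained by applying to $\Gamma(\cdot-y)$ the constant coefficient operator with symbol $\xi\cdot\nabla_yZ$. By \eqref{eq:symbol}, this operator has the factor $\Delta$.
\end{proof}

The field $A\nabla p_i$ is the background field that induces the polarization $m=\chi_\Om\nabla p_i$. The next proposition places it in a closed affine space whose generators do not depend on $\Om$. Set
\[
\tau_l=t+\frac{l}{2l+d-2}.
\]

\begin{prop}\label{prop:key}
For every $l\ge1$,
\[
A\nabla\bp_l\in\tau_l\nabla\bp_l+\overline{\nabla V_l},
\]
where the closure is taken in $L^2(\Om;\RR^d)^{n_l}$.
\end{prop}

\begin{proof}
Let $B\supset\Om$ be an open ball of radius $R$ centered at the origin. On $\Om$,
\begin{equation}\label{eq:split}
A\nabla p_i=t\nabla p_i+\Rc(\chi_B\nabla p_i)-\Rc(\chi_{B\setminus\Om}\nabla p_i).
\end{equation}
For $p\in\HH_l$ we have
\begin{equation}\label{eq:ball}
\dv\Gamma*(\chi_B\nabla p)=\frac{l}{2l+d-2}\,p\quad\text{in }B .
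\end{equation}
Indeed, continue the right-hand side outside $B$ by multiplying it by $(R/|x|)^{2l+d-2}$. The resulting function decays at infinity, and its Laplacian is $-\p_\nu p\,d\sigma|_{\p B}=\dv(\chi_B\nabla p)$.

It remains to show that the last terms in \eqref{eq:split} form an element of $\overline{\nabla V_l}$. Let $\mathbf m\in L^2(\Om;\RR^d)^{n_l}$ satisfy $(\mathbf m,\nabla\bv)=0$ for all $\bv\in V_l$. For $y\notin\Om$, put
\[
\varphi(y)=(\mathbf m,\nabla\bg_y)=\sum_i(\Rc m_i)(y)\cdot\nabla p_i(y).
\]
This function is real analytic in $\RR^d\setminus\Om$.

If $|y|>R$, the Taylor series of $\bg_y$ at the origin converges, with its derivatives, uniformly on $\Om$. Its homogeneous terms are harmonic, and they lie in $V_l$ by Lemma \ref{lem:trace}. Hence $\varphi(y)=0$. Because $\RR^d\setminus\Om$ is connected, $\varphi$ vanishes identically. As $\Rc$ is self-adjoint,
\[
\sum_i\big(m_i,\Rc(\chi_{B\setminus\Om}\nabla p_i)\big)=\int_{B\setminus\Om}\varphi(y)\,dy=0 .
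\]
This holds for every $\mathbf m$ orthogonal to $\nabla V_l$, which proves the claim.
\end{proof}

\subsection{Inversion formula}

\begin{theorem}\label{thm:main}
Let $\Om\subset\RR^d$ be admissible, let $0<k\ne1<\infty$, and let $l\ge1$. For each $N\ge l$ there is a unique $\bh_{l,N}\in\tau_l\bp_l+V_{l,N}$ such that
\begin{equation}\label{eq:gal}
M(\bh_{l,N},\bv)=\mu(\Pi_l\bv)\quad\text{for all }\bv\in V_{l,N}.
\end{equation}
The right-hand side involves $\mu$ only on $\PP^{l-1}$, and it is zero if $l=1$. Moreover, $\nabla\bh_{l,N}\to A\nabla\bp_l$ in $L^2(\Om)$, and
\begin{equation}\label{eq:inv}
\int_\Om\Pi_l\bq\,dx=\lim_{N\to\infty}M(\bh_{l,N},\bq)\quad\text{for all }\bq\in\HH^{n_l}.
\end{equation}
Consequently, \eqref{eq:gal} and \eqref{eq:inv} give $\mu$ on $\PP^1,\PP^2,\dots$ in succession, using only $k$ and the GPTs.
\end{theorem}

\begin{proof}
By \eqref{eq:fact}, for all tuples $\bh$ and $\bq$ of harmonic polynomials,
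\begin{equation}\label{eq:two}
M(\bh,\bq)=s[\nabla\bh,\nabla\bq],\qquad
\mu(\Pi_l\bq)=(\nabla\bp_l,\nabla\bq)=s[A\nabla\bp_l,\nabla\bq].
\end{equation}
Thus \eqref{eq:gal} says that $\nabla\bh_{l,N}$ is the $[\cdot,\cdot]$-orthogonal projection of $A\nabla\bp_l$ onto the affine space $\tau_l\nabla\bp_l+\nabla V_{l,N}$. This gives existence and uniqueness.

These affine spaces increase with $N$. By Proposition \ref{prop:key}, $A\nabla\bp_l$ lies in the closure of their union. Hence the projections converge to $A\nabla\bp_l$, and \eqref{eq:inv} follows from \eqref{eq:two}.

The assertion about the right-hand side of \eqref{eq:gal} is Lemma \ref{lem:alg}(a). By Lemma \ref{lem:alg}(b), formula \eqref{eq:inv} extends $\mu$ from $\PP^{l-1}$ to $\PP^l$.
\end{proof}

To write the formula with matrices, take a basis $(\bv_\alpha)$ of $V_{l,N}$ and set
\[
G_{\alpha\beta}=M(\bv_\alpha,\bv_\beta),\quad a_\alpha=M(\bp_l,\bv_\alpha),\quad b_\alpha=\mu(\Pi_l\bv_\alpha),\quad c_\alpha=M(\bv_\alpha,\bq).
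\]
Then \eqref{eq:inv} reads
\[
\int_\Om\Pi_l\bq\,dx=\lim_{N\to\infty}\Big(\tau_l\,M(\bp_l,\bq)+c^{T}G^{-1}(b-\tau_la)\Big).
\]
The shape is recovered from the moments by the everywhere convergent series
\[
\widehat{\chi_\Om}(\xi)=\sum_\alpha\frac{(-i\xi)^\alpha}{\alpha!}\,\mu(x^\alpha).
\]

\subsection{Volume and conductivity}

The case $l=1$ has a variational form. Define
\[
W_N=\min\big\{|M(\bh,\bh)|:\ \bh\in\HH^d,\ \deg\bh\le N,\ \dv\bh=d\big\}.
\]
This number is a Schur complement in a finite section of the GPTs.

\begin{cor}\label{cor:vol}
As $N\to\infty$,
\begin{equation}\label{eq:vol}
\frac{k+d-1}{d^2\,|k-1|}\,W_N\ \searrow\ |\Om| .
\end{equation}
The left-hand side equals $|\Om|$ if and only if $\nabla^2U_\Om=\nabla^2P$ almost everywhere in $\Om$ for a polynomial $P$ of degree at most $N+1$.
\end{cor}

\begin{proof}
The constant in \eqref{eq:vol} is $|\tau_1|/d$, and $\tau_1$ has the sign $s$. Since $\bh_{1,N}$ is $M$-orthogonal to $V_{1,N}$, the minimum $W_N$ is attained at $\bh_{1,N}/\tau_1$. We have
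\begin{equation}\label{eq:Ax}
A\nabla\bx=tI+\nabla^2U_\Om\quad\text{in }\Om .
\end{equation}
The trace of this matrix is $d\tau_1$, and $\dv\bh_{1,N}=d\tau_1$ as well. Expanding the square gives
\[
\|\nabla\bh_{1,N}-A\nabla\bx\|_*^2=\tau_1^2\,W_N-d\,|\tau_1|\,|\Om| .
\]
The left-hand side decreases to zero by Theorem \ref{thm:main}. It vanishes exactly when \eqref{eq:Ax} is the gradient of an element of $\tau_1\bx+V_{1,N}$. This is the stated condition, because a polynomial matrix field that is symmetric, or has trace one, on a set of positive measure has that property everywhere.
\end{proof}

For $N=1$ we have $W_1=d^2/|\tr M_1^{-1}|$, where $M_1=(M(x_i,x_j))$ is the polarization tensor. The inequality in \eqref{eq:vol} is then the Hashin--Shtrikman bound for $\tr M_1^{-1}$.

The numbers $W_N$ do not involve $k$, and $s$ is the sign of $M(x_1,x_1)$. If $k$ is unknown, it can therefore be found by combining \eqref{eq:vol} with a test of monotonicity type, as in \cite{Bruhl,HU}. Let $\Om^\sharp$ be the set of points $x$ such that, for every ball $b$ centered at $x$,
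\[
\inf_{h\in\HH}\Big(|M(h,h)|+\int_b|\nabla h-e_1|^2\,dx\Big)>0 .
\]

\begin{prop}
With $W=s\lim_NW_N$, we have
\[
k=\frac{d^2|\Om^\sharp|+(d-1)W}{d^2|\Om^\sharp|-W}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:fact}, $|M(h,h)|$ is comparable to $\int_\Om|\nabla h|^2$. So the infimum is positive if $|b\cap\Om|>0$. If $\overline b\cap\Om=\emptyset$, it is zero by Runge's theorem on $\Om\cup\overline b$. Thus $\Om^\sharp$ is contained in $\Om$ and contains almost every point of $\Om$. Now solve \eqref{eq:vol} for $k$.
\end{proof}

\subsection{Reconstruction from one finite section}

In Theorem \ref{thm:main}, the limit at level $l-1$ is taken before level $l$ begins. We now give a scheme that uses only the GPTs of degree at most $N$ and converges in a single limit.

Fix $L\le N$, and write $\|\bq\|^2=|M(\bq,\bq)|$. Let $\nu$ be a linear functional on the polynomials of degree at most $N+L-2$. For $l\le L$, let $\mathbf f_l^\nu$ be the tuple of harmonic polynomials of degree at most $N$, vanishing at the origin, such that $M(\mathbf f^\nu_l,\bq)=\nu(\Pi_l\bq)$ for all such tuples $\bq$. Let $\nu_N$ be any minimizer of
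\[
J_N(\nu)=\sum_{l=1}^L\min_{\bv\in V_{l,N}}\|\mathbf f_l^\nu-\tau_l\bp_l-\bv\|^2
\]
subject to $\|\mathbf f^\nu_l\|\le(|t|+1)\|\bp_l\|$ for $l\le L$. This is a finite-dimensional convex problem. It has a minimizer because the feasible families $(\mathbf f^\nu_l)_{l\le L}$ form a compact set.

\begin{prop}
For every $f\in\PP^L$, we have $\nu_N(f)\to\int_\Om f\,dx$ as $N\to\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:two}, $\nabla\mathbf f_l^\mu$ is an orthogonal projection of $A\nabla\bp_l$. Since $\|A\|\le|t|+1$, the functional $\mu$ is feasible. Also $\|\mathbf f_l^\mu-\bh_{l,N}\|\le\|A\nabla\bp_l-\nabla\bh_{l,N}\|_*\to0$. Hence $J_N(\nu_N)\le J_N(\mu)\to0$.

Suppose that $\nu_N\to\mu$ on $\PP^{l-1}$, and let $\mathbf F$ be a weak limit point of the bounded sequence $\nabla\mathbf f_l^{\nu_N}$. Then $\mathbf F\in\tau_l\nabla\bp_l+\overline{\nabla V_l}$. For $\bv\in V_l$ we have
\[
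s[\mathbf F,\nabla\bv]=\mu(\Pi_l\bv)=s[A\nabla\bp_l,\nabla\bv].
\]
By Proposition \ref{prop:key}, $\mathbf F-A\nabla\bp_l$ both belongs to $\overline{\nabla V_l}$ and is orthogonal to it. So $\mathbf F=A\nabla\bp_l$. It follows that $\nu_N(\Pi_l\bq)\to\mu(\Pi_l\bq)$ for all $\bq$. By Lemma \ref{lem:alg}(b), $\nu_N\to\mu$ on $\PP^l$, and we conclude by induction.
\end{proof}

\section{Determination by $d$ measurements}

When the minimization in Corollary \ref{cor:vol} terminates, $d$ measurements reveal that the optimal fields have been found. They reveal this for any inclusion that produces the same data.

\begin{definition}
An admissible set is \emph{regular} if it is the closure of an open set with finitely many components. A regular set $\Om$ is a \emph{polynomial inclusion} if $\nabla U_\Om=\nabla P$ on $\Om$ for some polynomial $P$.
\end{definition}

The second term is borrowed from \cite{YL}. Necessarily $\Delta P=1$. No smoothness is required of the boundary of a regular set.

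\begin{theorem}\label{thm:finite}
Let $\Om$ be a polynomial inclusion, and put $h_j=tx_j+\p_jP$ for $j=1,\dots,d$. Let $\Om'$ be any regular set with the same conductivity. If, for each of the backgrounds $h_1,\dots,h_d$, the solutions of \eqref{eq:u} for $\Om$ and $\Om'$ agree outside some ball, then $\Om'=\Om$.
\end{theorem}

We first prove a geometric lemma.

\begin{lemma}\label{lem:geom}
Let $\Om$ be a polynomial inclusion and let $\Om'$ be regular. If $\nabla^2U_{\Om'}=\nabla^2P$ almost everywhere in $\Om'$, and $U_{\Om'}=U_\Om$ near infinity, then $\Om'=\Om$.
\end{lemma}

\begin{proof}
Put $w=P-U_\Om$ and $w'=P-U_{\Om'}$; both are $C^1$. We have $\nabla w=0$ on $\Om$, and $\nabla w'$ takes finitely many values on $\Om'$. Let $G$ be the unbounded component of $\RR^d\setminus(\Om\cup\Om')$. By unique continuation, $w=w'$ in $G$. Hence $\nabla w$ takes finitely many values on $\p G$.

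The set $\RR^d\setminus G$ has finitely many components, since each contains a component of $\Om$ or of $\Om'$. Let $C$ be one of them. Both $C$ and its complement are connected, so $\p C$ is connected by the unicoherence of the sphere. As $\p C\subset\p G$, the field $\nabla w$ is constant on $\p C$.

Suppose that $\p C\cap\Om=\emptyset$. Then $\p C\subset\Om'$. The complement of $\Om'$ is connected and unbounded, so $C\subset\Om'$. The function $U_\Om-U_{\Om'}$ vanishes just outside $C$, and integrating its Laplacian gives $|C\cap\Om|=|C|$. But $C\setminus\Om$ contains a nonempty relatively open subset of $\Om'$, which has positive measure. This is a contradiction.

Thus $\p C$ meets $\Om$, and $\nabla w=0$ on $\p C$. In the open set $O=\operatorname{int}C\setminus\Om$ we have $\Delta w=1$. So $\nabla w$ is harmonic in $O$, and it vanishes on $\p O$. Then $\nabla w=0$ in $O$, which is compatible with $\Delta w=1$ only if $O$ is empty. Therefore $\operatorname{int}C\subset\Om$ for every $C$, and hence $\Om'\subset\Om$. The potentials agree near infinity, so $|\Om'|=|\Om|$. Since $\Om$ is regular, $\Om'=\Om$.
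\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Primes refer to $\Om'$. By \eqref{eq:Ax}, $A\nabla\bx=\nabla\bh$ in $\Om$. The hypothesis and \eqref{eq:fact} give
\begin{equation}\label{eq:same}
M'(\bh,\bq)=M(\bh,\bq)=\mu(\dv\bq)\quad\text{for all }\bq\in\HH^d .
\end{equation}
In particular, $M'(\bh,\bv)=0$ for all $\bv\in V_1$. Moreover, $\dv\bh=d\tau_1$. So $\bh-\bh(0)$ solves \eqref{eq:gal} for $\Om'$, with $l=1$, for every large $N$.

Theorem \ref{thm:main}, applied to $\Om'$, yields $A'\nabla\bx=\nabla\bh$. This means that $\nabla^2U_{\Om'}=\nabla^2P$ almost everywhere in $\Om'$. It also yields $M'(\bh,\bq)=\mu'(\dv\bq)$. By \eqref{eq:same}, $\mu'=\mu$ on $\HH$, and so $U_{\Om'}=U_\Om$ near infinity. Lemma \ref{lem:geom} completes the proof.
\end{proof}

\begin{remark}
The theorem also holds for a bounded Lipschitz body that contains both inclusions in its interior. Prescribe on its boundary the $d$ voltages of the solutions of \eqref{eq:u} for $\Om$. If $\Om'$ produces the same currents, then its potentials extend by these solutions to all of $\RR^d$, and Theorem \ref{thm:finite} applies.
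\end{remark}

We next show that polynomial inclusions are plentiful. The use of an obstacle problem to construct sets with a prescribed interior potential follows Liu \cite{Liu}.

\begin{prop}\label{prop:dense}
\begin{itemize}
\item[\rm(a)] Let $d=2$, and let $\Om$ be bounded by a smooth Jordan curve whose exterior conformal mapping is a Laurent polynomial $\Psi(w)=w+\sum_{n=0}^Na_nw^{-n}$, $|w|>\gamma$. Then $\Om$ is a polynomial inclusion.
\item[\rm(b)] Let $d\ge3$, and let $\Om_0$ be a regular set with real analytic boundary. For every $\varepsilon>0$ there is a polynomial inclusion $\Om$ with $C^1$ boundary that differs from $\Om_0$ only within distance $\varepsilon$ of $\p\Om_0$.
\end{itemize}
\end{prop}

Every closed Jordan domain is a limit in measure of the sets in (a), as one sees by truncating the conformal mapping of an outer level curve. Every admissible set is a limit in measure of the sets $\Om_0$ in (b).

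\begin{proof}
(a) On $\p\Om$ we have $\bar z=\gamma^2w^{-1}+\sum_n\overline{a_n}\,\gamma^{-2n}w^n$. The interior Cauchy integral of $w^n$ is the Faber polynomial $F_n$, and that of $w^{-1}$ is zero. The Cauchy--Pompeiu formula gives
\begin{equation}\label{eq:faber}
4\,\p_zU_\Om=\bar z-\sum_{n=0}^N\overline{a_n}\,\gamma^{-2n}F_n(z)\quad\text{in }\Om .
\end{equation}

(b) Write $U_0=U_{\Om_0}$, which is negative. Let $w_0=0$ on $\Om_0$. Just outside $\Om_0$, let $w_0$ be the Cauchy--Kovalevskaya solution of $\Delta w_0=1$ with zero Cauchy data. Take a closed neighborhood $Q$ of $\Om_0$ with connected complement, so thin that $w_0>0$ on $Q\setminus\Om_0$ and $U_0+w_0<0$ on $Q$. Near $Q$ we have $\Delta(U_0+w_0)=1$. By Runge's theorem, for each $\eta>0$ there is a polynomial $P$ with $\Delta P=1$ and $|P-U_0-w_0|\le\eta$ on $Q$.

Let $U$ be the largest subharmonic function on $\RR^d$ such that $U\le0$ everywhere and $U\le P$ on $Q$. With $c=1/\min_Q|U_0|$,
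\[
(1+c\eta)\,U_0\le U\le U_0+\eta .
\]
The first inequality holds because its left-hand side is a competitor. The second holds on $\Om_0$, and then everywhere by the maximum principle. Hence $w=P-U\ge0$ converges uniformly to $w_0$ on $Q$ as $\eta\to0$.

For small $\eta$, the set $\Om=\{x\in Q:w(x)=0\}$ lies in the interior of $Q$. By the standard theory of the obstacle problem \cite{Caffarelli,PSU}, $U$ is harmonic off $\Om$, $w$ is $C^{1,1}$ near $\Om$, and $\Delta w=\chi_{\{w>0\}}$ there. Thus $U=U_\Om$ and $\nabla U_\Om=\nabla P$ on $\Om$. A bounded component of $\RR^d\setminus\Om$ would lie in $Q$. There $w$ would be positive and subharmonic with zero boundary values, which is impossible. So the complement of $\Om$ is connected.

We have $\sup_{B_r(x)}w\ge r^2/(2d)$ whenever $w(x)>0$ and $B_r(x)\subset Q$. Together with $w\to w_0$, this shows that $\Om$ and $\Om_0$ differ only in an arbitrarily thin neighborhood of $\p\Om_0$.

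Finally, we use Caffarelli's theorem \cite{Caffarelli,PSU}. There are $\eta_d,c_d>0$ with the following property: if a nonnegative solution is within $\eta_dr^2$ of $\frac12((x-x_0)\cdot e)_+^2$ on $B_r(x_0)$, where $|e|=1$, then its zero set in $B_{c_dr}(x_0)$ is one side of a $C^1$ graph. For a small fixed $r$, the function $w_0$ satisfies this hypothesis with $\eta_d/2$ at every $x_0\in\p\Om_0$. So $w$ satisfies it for small $\eta$. Hence $\Om$ is the closure of an open set with compact $C^1$ boundary, and it is regular.
\end{proof}

\section{Extension to an elastic inclusion}

Let the background and the inclusion have the isotropic elasticity tensors
\[
C_\bullet e=\kappa_\bullet(\tr e)I+2g_\bullet\Big(e-\frac{\tr e}{d}I\Big),\qquad\bullet=m,c .
\]
We assume that the four moduli are positive and known, and that they are well ordered:
\[
(\kappa_c-\kappa_m)(g_c-g_m)>0 .
\]
Put $\beta=\kappa_m+2g_m(d-1)/d$ and $\theta=\beta/g_m-1>0$. Write $e(q)$ for the symmetric gradient. Let $\mathcal L$ be the space of polynomial solutions of $\dv C_me(q)=0$, that is, of
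\[
\Delta q=-\theta\,\nabla\dv q .
\]
For $q\in\mathcal L$, the function $\dv q$ is harmonic.

For $h\in\mathcal L$, let $u$ be the displacement in the presence of $\Om$, with $u-h\to0$ at infinity. The elastic moment tensors \cite{AK07} are
\[
M^E(h,q)=\int_\Om(C_c-C_m)e(u):e(q)\,dx,\qquad h,q\in\mathcal L .
\]
As before, they are determined by $u$ outside a ball.

For a symmetric matrix field $m$, let $\Rc^Em=e(v)$, where $v$ is the decaying solution of $\dv C_me(v)=\dv m$. The operator $\Rc^E$ is self-adjoint and $0\le\Rc^E\le C_m^{-1}$. Taking the divergence of the equation gives
\begin{equation}\label{eq:dil}
\dv v=\beta^{-1}\sum_{a,b}\p_a\p_b\,\Gamma*m_{ab}.
\end{equation}
Exactly as for \eqref{eq:fact},
\[
M^E(h,q)=\big((A^E)^{-1}e(h),e(q)\big),\qquad A^E=(C_c-C_m)^{-1}+\chi_\Om\Rc^E\chi_\Om .
\]
If $C_c>C_m$, then $A^E$ is positive definite. If $C_c<C_m$, it is negative definite, because $(C_m-C_c)^{-1}>C_m^{-1}$.

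At level $l=1$ we use a single field, and set
\[
\bp^E_1=x,\qquad \DD^E_1q=\Pi_1^Eq=\dv q,\qquad \tau^E_1=\frac1d\Big(\frac1{\kappa_c-\kappa_m}+\frac1\beta\Big).
\]
At level $l\ge2$ we set $\tau_l^E=0$ and
\[
\bp^E_l=(\nabla p_i)_i,\qquad\DD^E_l\bq=\sum_ip_i(\p)\dv q_i,\qquad\Pi^E_l\bq=\sum_i\nabla^2p_i:e(q_i).
\]
Let $V^E_l$ be the kernel of $\DD^E_l$ on tuples from $\mathcal L$. Let $V^E_{l,N}$ be its part of degree at most $N$, taken modulo rigid motions.

\begin{theorem}\label{thm:elastic}
Let $\Om\subset\RR^d$ be admissible.
\begin{itemize}
\item[\rm(a)] Theorem \ref{thm:main} holds with $\HH$ and $\nabla$ replaced by $\mathcal L$ and $e$, and with the superscript $E$ on $M$, $A$, $\bp_l$, $\tau_l$, $\Pi_l$ and $V_{l,N}$. Thus the elastic moment tensors give all moments of $\Om$.
\item[\rm(b)] We have
\[
|\Om|=\frac{|\tau_1^E|}{d}\,\inf\big\{|M^E(h,h)|:\ h\in\mathcal L,\ \dv h=d\big\}.
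\]
\item[\rm(c)] A polynomial inclusion is determined among all regular sets with the same moduli by its response, outside a ball, to the single background
\[
h=\frac{x}{d(\kappa_c-\kappa_m)}+\frac1\beta\nabla P .
\]
\end{itemize}
\end{theorem}

\begin{proof}
The proof of Theorem \ref{thm:main} used only the factorization, Lemma \ref{lem:alg} and Proposition \ref{prop:key}. We verify the analogues of the last two.

\emph{The algebraic lemma.} Let $l\ge2$, $p\in\HH_l$ and $q\in\mathcal L$. Put $a_j=\nabla^{j+2}p\cdot\nabla^{j+1}q$ and $b_j=\nabla^jp\cdot\nabla^j\dv q$. Then $\Delta a_j=2a_{j+1}-\theta b_{j+2}$ and $\Delta b_j=2b_{j+1}$. By induction,
\[
\Delta^ra_0=2^ra_r-r\,2^{r-1}\theta\,b_{r+1}.
\]
Since $a_{l-1}=0$, we get
\[
\Delta^{l-1}\Pi^E_l\bq=-(l-1)\,2^{l-2}\,l!\,\theta\ \DD^E_l\bq .
\]
This is the analogue of Lemma \ref{lem:alg}(a); for $l=1$ it is trivial.

For the analogue of Lemma \ref{lem:alg}(b), it suffices that $\dv:\mathcal L\to\HH$ be onto. Constants are attained by multiples of $x$. For $f\in\HH_j$ with $j\ge1$, the field $q=a\,xf+b\,|x|^2\nabla f$ lies in $\mathcal L$ and has divergence $f$ provided that
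\[
(d+j)a+2jb=1,\qquad 2a+(2d+4j-4)b=-\theta .
\]
The determinant of this system is positive.

\emph{The constraint.} We show that $A^Ee(\bp^E_l)\in\tau^E_l\,e(\bp^E_l)+\overline{e(V^E_l)}$. Split $\chi_\Om=\chi_B-\chi_{B\setminus\Om}$ as in \eqref{eq:split}.

Let $\bg^E_y$ be the tuple of displacements generated by the point polarizations $e(\bp_l^E)(y)\,\delta_y$. For $l=1$, \eqref{eq:dil} shows that $\dv\bg^E_y=0$ away from $y$. For $l\ge2$, it shows that $\beta\,\DD^E_l\bg^E_y$ is obtained by applying to $\Gamma(\cdot-y)$ the operator with symbol $(\xi\cdot\nabla_y)^2Z$. By \eqref{eq:symbol}, this symbol is divisible by $|\xi|^2$. So $\DD^E_l\bg^E_y=0$ away from $y$ in both cases.

The Kelvin matrix is real analytic off the origin, and for large $|y|$ the Taylor series of $\bg^E_y$ converges, with its derivatives, uniformly on $\Om$. The duality argument of Proposition \ref{prop:key} therefore places the contribution of $B\setminus\Om$ in $\overline{e(V_l^E)}$.

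It remains to consider the local term and the ball. For $l=1$, we have $\Rc^E(\chi_BI)=\beta^{-1}\nabla^2U_B=I/(d\beta)$ in $B$, so the two terms add up to $\tau^E_1I$.

For $l\ge2$, the local term is a multiple of $e(\bp_l^E)$, and $\bp^E_l\in V^E_l$. Let $v_i$ be the displacement generated by $\chi_B\nabla^2p_i$. It solves the homogeneous Lam\'e system in $B$. By \eqref{eq:dil}, and \eqref{eq:ball} applied to $\p_ap_i\in\HH_{l-1}$, its divergence in $B$ is a multiple of $\Delta p_i=0$. Hence $v_i$ is harmonic and divergence free in $B$. The Taylor polynomials of $(v_i)_i$ lie in $V^E_l$ and converge to it in $C^1$ near $\Om$. This proves (a).

Finally, on $\Om$,
\[
A^EI=\frac{I}{d(\kappa_c-\kappa_m)}+\frac1\beta\nabla^2U_\Om ,
\]
and this matrix has trace $d\tau_1^E$. With this identity in place of \eqref{eq:Ax}, the proofs of Corollary \ref{cor:vol} and Theorem \ref{thm:finite} give (b) and (c).
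\end{proof}

\section{Examples}

\begin{example}[Ellipsoid]
Here $U_\Om$ is quadratic in $\Om$. Formula \eqref{eq:vol} is exact for $N=1$, and the backgrounds in Theorem \ref{thm:finite} are uniform fields. This is the equality case studied in \cite{KM08}.
\end{example}

\begin{example}[Rounded triangle]
Let $d=2$ and $\Psi(w)=w+a/w^2$ on $|w|>1$, where $0<a<\frac12$. This domain is not convex when $a>\frac14$. Since $F_2(z)=z^2$, formula \eqref{eq:faber} gives
\[
h_1+ih_2=\lambda z-\tfrac a2\,\bar z^{\,2}.
\]
These two quadratic backgrounds determine $\Om$ among all regular sets. Formula \eqref{eq:vol} returns the area $\pi(1-2a^2)$ already for $N=2$.
\end{example}

\begin{example}[Spherical shell]
The connectedness of the complement cannot be omitted. Let $d=3$ and $\Om=\{r\le|x|\le1\}$ with $0<r<1$. By rotational symmetry, $\bh=\bx$ is the minimizer for every $N$. The classical formula for the polarizability of a shell shows that the left-hand side of \eqref{eq:vol} equals
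\[
|\Om|\,\Big(1-\frac{2(k-1)^2r^3}{(k+2)(2k+1)}\Big)^{-1},
\]
which is strictly larger than $|\Om|$.
\end{example}

\section{Conclusion}

We have shown that the moments of a homogeneous inclusion are computed from its GPTs by linear algebra, in every dimension and with no regularity assumption. The same holds for a well-ordered isotropic elastic inclusion. The first step of the computation gives the volume, and it identifies each polynomial inclusion from $d$ electrical measurements or from one elastic measurement.

We have not proved rates of convergence or stability under noise. Also, the backgrounds in Theorem \ref{thm:finite} depend on the inclusion to be identified. The theorem therefore does not settle the classical question of which shapes are determined by one measurement prescribed in advance.

\end{document}
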